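\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{{\bf C}_{\infty}}
\newcommand{\Cl}{{\sf Cl}}
\newcommand{\NN}{{\sf N}}
\newcommand{\jq}{j^{\rm qt}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\e}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{nntheo}{Theorem}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title[Quantum Modular Invariant and Hilbert Class Fields]{The Degree of the Quantum Modular Invariant and a Short Proof of Hilbert Class Field Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Demangos and Gendron that, for a real quadratic unit $f$ over $\F_q(T)$, the product of the values of the quantum modular invariant $\jq(f)$ generates the Hilbert class field of $\F_q[T][f]$. A functional equation for lattice exponentials gives the exact degree of every Galois conjugate of this product, and the largest degree occurs at the principal class only.
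\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns an instance of Hilbert's 12th problem in positive characteristic. The Hilbert class field of a complex quadratic number field is generated by a value of the modular invariant, and Manin's Real Multiplication program \cite{Man} asks for a counterpart for real quadratic fields. For function fields, Demangos and Gendron \cite{DG} found one in a multivalued function built from diophantine approximations. Our purpose is to give a simpler proof of their theorem.

We first recall the statement. Put $A=\F_q[T]$, $k=\F_q(T)$ and $k_\infty=\F_q((1/T))$, with $|x|=q^{\deg x}$, and let $\CC$ be the completion of an algebraic closure of $k_\infty$. A {\it lattice} will mean a nonzero $\F_q$-subspace $L\subset\CC$ having finitely many elements in each ball. With $E_s(L)=\sum_{0\neq x\in L}x^{-s}$, set
\begin{gather*}
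g(L)=(T^q-T)E_{q-1}(L),\\
\Delta(L)=(T^{q^2}-T)E_{q^2-1}(L)+(T^q-T)^qE_{q-1}(L)^{q+1}.
\end{gather*}
The quotient $j(L)=g(L)^{q+1}/\Delta(L)$ is unchanged when $L$ is scaled. For $f\in k_\infty-k$ let
\[ \Lambda_\e(f)=\{v\in A:\ |u-vf|<\e \text{ for some } u\in A\}. \]
The {\it quantum modular invariant} $\jq(f)$ is the set of limit points of $j(\Lambda_\e(f))$ as $\e\to0$.\footnote{In \cite{DG} the same $g$ and $\Delta$ are written using sums over monic elements. For $s=q-1$ and $s=q^2-1$ those sums equal $-E_s$.}

From now on $f\in k_\infty-k$ is a {\it quadratic unit}:
\[ f^2=af+b,\qquad a\in A,\quad d:=\deg a\geq1,\quad b\in\F_q^\times. \]
Put $K=k(f)$ and $\OO=A[f]$, and let $\OO_K$ be the integral closure of $A$ in $K$. The Hilbert (or ring) class field $H_\OO$ is the abelian extension of $K$ that class field theory attaches to the group $\Cl_\OO$ of classes of invertible $\OO$-ideals. For $\OO=\OO_K$ it is Rosen's field $H_{\OO_K}$, the maximal unramified abelian extension in which both infinite places split completely \cite{Ros}.

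\begin{nntheo}
For every quadratic unit $f$, the set $\jq(f)$ has exactly $d$ elements, and their product $\NN(\jq(f))$ satisfies
\[ H_\OO=K\big(\NN(\jq(f))\big). \]
\end{nntheo}

In \cite{DG} the unit is fundamental and the conclusion is written with $H_{\OO_K}$, the ring $\OO_K$ being identified with $A[f]$ in \S4 of that paper. This identification can fail, and the conclusion with it (Note \ref{ordernote} below). The formulation with $H_\OO$, given later by the same authors for fundamental units \cite{DGord}, is the one valid in general. It yields the original formula in every case where that formula is true.

The proof runs as follows. A fractional $\OO$-ideal $M$ is filtered by lattices $M_n$, obtained by bounding the degree of the Galois conjugate. The values of $\jq(f)$ are the $j(\OO_n)$, and the conjugates of their product have the form $\NN(M)=j(M_0)\cdots j(M_{d-1})$. Although $M_n$ is not stable under $T$, we do have $TM_{n-1}\subset M_n$. This is enough to express $\Delta(M_n)$ as an infinite {\it product}, whose degree can be read off factor by factor. The result is
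\[ \deg\NN(M)=d+q(q+1)\sum_{n=0}^{d-1}q^{r_n}, \]
where, after scaling $M$, the integers $r_n$ satisfy $r_n\leq n$, with equality for all $n<d$ exactly when $M$ is principal. Thus $\NN(\OO)$ is larger in absolute value than $\NN(M)$ for every nonprincipal $M$, and the Theorem follows.

Two comments will place this argument relative to earlier work.
\begin{itemize}
\item From \cite{DG} we keep the plan of identifying $\jq(f)$, by rescaling, with invariants of ideals of a rank 1 ring, and of obtaining the Galois action from Hayes theory. The main difficulty is to tell the conjugates apart, and on this Hayes theory is silent. In \cite[\S3]{DG} it is approached through adapted bases, power sums over $\F_q$ and expansions of zeta values, applied first to a difference of two invariants and then to a difference of two $d$-fold products. The sequels \cite{DGrk1}, \cite{DGord} extend the theory to general rank 1 rings and to orders. Here the degree formula replaces all of that analysis, and generation of the class field of the rank 1 ring is not needed as an intermediate step. We assume only class field theory, the elementary properties of lattice exponentials, and Hayes' reciprocity law \cite{Hay0}.
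\item Singling out the principal class by its size is a familiar device for singular moduli: see \cite[Lemma 3.5]{ABP} and, for Drinfeld modules, \cite[\S3]{Br}. Describing $\jq$ by sets cut out by a bound on the conjugate is, in characteristic zero, an observation of Pink reported in \cite[\S5]{GLL}. Our Proposition \ref{funceq} adapts the standard construction of a Drinfeld module from a lattice \cite[Chapter 4]{Goss}.
\end{itemize}

\section{Lattices Attached to a Quadratic Unit}\label{latsec}

Write $x\mapsto x^*$ for the conjugation of $K/k$. Replacing $f$ by $f^*=a-f$ changes neither $\OO$ nor $\Lambda_\e(f)$, so we assume that $\deg f=d$ and $\deg f^*=-d$.

Let $M\subset K$ be a nonzero fractional $\OO$-ideal; it is free of rank 2 over $A$. For $n\in\Z$ define
\[ M_n=\{x\in M:\ \deg x^*\leq n\}. \]
Then
\begin{equation}\label{basic}
fM_n=M_{n-d},\qquad TM_{n-1}=M_n\cap TM,\qquad \dim_{\F_q}M_n/M_{n-1}=1.
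\end{equation}
The first two identities are immediate, $f$ being a unit of $\OO$. For the third, the coefficient of $T^n$ in $x^*$ is a linear form on $M_n$ with kernel $M_{n-1}$. It is nonzero because, for fixed $0\neq x\in M$, the degree of $(T^if^mx)^*$ takes every integer value as $i,m\geq0$ vary. Each $M_n$ is a lattice: the coordinates $u,v\in k$ of the elements $x=u+vf$ of $M$ have a common denominator, and bounds on $|x|$ and $|x^*|$ bound $|u|$ and $|v|$.

Let $\lambda_n$ be a {\it shortest vector} of $M_n$, that is, a nonzero element of least degree. It is unique up to $\F_q^\times$, since the leading terms of two elements of $k_\infty$ of equal degree are proportional over $\F_q$. Put
\[ \ell_n=\deg\lambda_n,\qquad r_n=n-\deg\lambda_n^*\geq0,\qquad s_n=\sum_{i=1}^{r_n}q^i. \]
By (\ref{basic}), $\ell_{n+d}=\ell_n-d$, while $r_n$ and $s_n$ have period $d$.

\begin{lemm}\label{princ}
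Suppose that $1\in M$. Then $M=\OO$ if and only if $1$ is a shortest vector of $M_{d-1}$. In particular, for $M=\OO$ and $0\leq n<d$ we have $\ell_n=0$ and $r_n=n$.
\end{lemm}

\begin{proof}
Let $B=\{x\in K:\ \deg x<0,\ \deg x^*<d\}$. For $x=u+vf$ with $u,v\in k$ we have $x-x^*=v(f-f^*)$, so $x\in B$ if and only if $\deg v<0$ and $\deg x<0$. Any $x\in K$ is made to satisfy these two conditions by subtracting a unique element of $Af$ and then a unique element of $A$. Thus $K=\OO\oplus B$, and $M=\OO\oplus(M\cap B)$. Now $M\cap B=0$ says exactly that $1$ is a shortest vector of $M_{d-1}$. The last assertion follows from $1\in\OO_n\subset\OO_{d-1}$.
\end{proof}

The exponential of a lattice $L$ is
\[ e_L(z)=z\prod_{0\neq y\in L}\Big(1-\frac zy\Big). \]
It is entire and $\F_q$-linear, with kernel $L$. If $L$ has finite codimension $m$ in a lattice $L'$, then $e_{L'}$ is a linear combination of $e_L,e_L^q,\dots,e_L^{q^m}$. Indeed $e_{L'}=P\circ e_L$, where $P$ is the $\F_q$-linear polynomial $X\prod_{0\neq w\in e_L(L')}(1-X/w)$. For these standard facts see \cite[Chapters 1, 2 and 4]{Goss}. We abbreviate $e_n=e_{M_n}$.

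\begin{lemm}\label{expdeg}
For every $x\in M_n-M_{n-1}$ we have $\deg e_{n-1}(x)=\ell_n+s_n$.
\end{lemm}

\begin{proof}
Write $\lambda=\lambda_n$ and $r=r_n$. Since $e_{n-1}(M_n)$ is a line over $\F_q$, it suffices to treat $x=T^r\lambda$. In the product defining $e_{n-1}(x)$, the factors with $\deg y>\deg x$ have degree $0$. Suppose that $y\in M_{n-1}$ has $\deg y\leq\deg x$, and let $c\in A$ be the polynomial part of $y/\lambda$. Then $\deg c\leq r$, so $y-c\lambda$ lies in $M_n$. It is shorter than $\lambda$, hence zero. Moreover $c\lambda\in M_{n-1}$ if and only if $\deg c<r$. Therefore
\[ \deg e_{n-1}(x)=\ell_n+r+\sum_{\substack{0\neq c\in A\\ \deg c<r}}(r-\deg c)
=\ell_n+r+\sum_{i=1}^{r}(q^i-1)=\ell_n+s_n, \]
where the second equality counts the pairs $(c,i)$ with $0\leq\deg c<i\leq r$.
\end{proof}

\section{The Quantum $j$-Invariant of a Quadratic Unit}\label{jsec}

Write $e_L(z)=z+\alpha z^q+\beta z^{q^2}+\cdots$. Logarithmic differentiation gives $z/e_L(z)=1-\sum_{s\geq1}E_s(L)z^s$, so $E_{q-1}(L)=\alpha$ and $E_{q^2-1}(L)=\beta-\alpha^{q+1}$. Hence
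\begin{equation}\label{gDelta}
g(L)=(T^q-T)\alpha,\qquad \Delta(L)=(T^{q^2}-T)\beta-g(L)\alpha^q,
\end{equation}
which is to say that
\begin{equation}\label{formal}
e_L(Tz)-Te_L(z)-g(L)e_L(z)^q=\Delta(L)z^{q^2}+O(z^{q^3}).
\end{equation}
For the lattices $M_n$ the right side can be found exactly.

\begin{prop}\label{funceq}
For all $n$,
\[ e_n(Tz)=Te_n(z)+g(M_n)\,e_n(z)^q+\Delta(M_n)\,e_{n-1}(z)^{q^2}. \]
\end{prop}

\begin{proof}
By (\ref{basic}), $M_{n-1}$ has codimension $1$ in $M_n$. It has codimension at most $2$ in $T^{-1}M_n$, because $M_n/TM_{n-1}$ embeds in $M/TM\cong\F_q^2$. So $e_n(z)$, $e_n(z)^q$ and $e_n(Tz)=Te_{T^{-1}M_n}(z)$ are all linear combinations of $e_{n-1}$, $e_{n-1}^q$, $e_{n-1}^{q^2}$. The same is then true of the left side of (\ref{formal}) for $L=M_n$. As these three series begin with $z$, $z^q$, $z^{q^2}$, the coefficients must be $0$, $0$, $\Delta(M_n)$.
\end{proof}

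\begin{prop}\label{degj}
For all $n$, $\Delta(M_n)\neq0$ and
\[ \deg j(M_n)=q(q+1)+q^2s_n-s_{n+1}+\ell_n-\ell_{n+1}. \]
\end{prop}

\begin{proof}
Take $x\in M_n-M_{n-1}$, so that $e_n(x)=0$ and $Tx\in M_{n+1}-M_n$. Proposition \ref{funceq} at $z=x$ gives
\[ \Delta(M_n)=\frac{e_n(Tx)}{e_{n-1}(x)^{q^2}}. \]
By Lemma \ref{expdeg}, this is nonzero, of degree $\ell_{n+1}+s_{n+1}-q^2(\ell_n+s_n)$. In $E_{q-1}(M_n)$ the $q-1$ shortest vectors together contribute $-\lambda_n^{1-q}$, and every other term has smaller degree. So $\deg g(M_n)=q-(q-1)\ell_n$. Now substitute in $j=g^{q+1}/\Delta$.
\end{proof}

\begin{theo}\label{values}
The set $\jq(f)$ consists of the $d$ distinct elements $j(\OO_0),\dots,j(\OO_{d-1})$.
\end{theo}

\begin{proof}
Let $0<\e\leq1$. On $k_\infty$ the condition $|y|<\e$ reads $\deg y\leq n-md$, for unique integers $0\leq n<d$ and $m\geq1$. Every such pair occurs, and $\e\to0$ amounts to $m\to\infty$.

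The elements of $\OO$ are the $w=u-vf^*$ with $u,v\in A$, and for these $w^*=u-vf$ and $w-w^*=v(f-f^*)$. So $w\mapsto w-w^*$ maps $\OO_{n-md}=f^m\OO_n$ onto $(f-f^*)\Lambda_\e(f)$. Dividing by $f^m$, we see that a scalar multiple $L$ of $\Lambda_\e(f)$ is the image of $\OO_n$ under the linear map
\[ x\longmapsto\tilde x=x-(f^*/f)^mx^*. \]
For $0\neq x\in\OO_n$ we have $|x|\geq1$ by Lemma \ref{princ}, while $|\tilde x-x|\leq q^{n-2md}<1$. Hence the map is injective and $|\tilde x^{-s}-x^{-s}|\leq q^{n-2md}$ for $s\geq1$. Summing, $|E_s(L)-E_s(\OO_n)|\leq q^{n-2md}$. Since $\Delta(\OO_n)\neq0$, it follows that $j(\Lambda_\e(f))\to j(\OO_n)$ as $m\to\infty$ with $n$ fixed. The limit points are therefore exactly the $j(\OO_n)$.

They are distinct because their degrees are. Indeed Lemma \ref{princ} and Proposition \ref{degj}, with $s_d=0$ and $\ell_d=-d$, give
\begin{equation}\label{degrees}
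\deg j(\OO_n)=\begin{cases} q^{n+2} & \text{if } 0\leq n\leq d-2,\\ d+q+q^2+\cdots+q^{d+1} & \text{if } n=d-1,\end{cases}
\end{equation}
and these numbers increase strictly with $n$.
\end{proof}

\begin{note}
Formula (\ref{degrees}) corrects the estimates in \cite[\S\S2--3]{DG}, which allow only the degrees $q^2$ and $q^2+q-1$. In the computation of $\Delta$ in \S3 there, the first factor of $(T^q-T)^{q+1}\sum_{c\in\F_q}(c+T)^{1-q}$ is replaced by its leading monomial. The full expression equals $(T^q-T)^2$, and it cancels the other retained terms $-T^{2q}+2T^{q+1}-T^2$ exactly. Writing $\Delta$ as a product avoids having to track such cancellations.
\end{note}

\section{Dominance}\label{domsec}

For a nonzero fractional $\OO$-ideal $M$ define
\[ \NN(M)=\prod_{n=0}^{d-1}j(M_n), \]
so that $\NN(\jq(f))=\NN(\OO)$ by Theorem \ref{values}. By (\ref{basic}) the sequence $j(M_n)$ has period $d$, so any $d$ consecutive indices give the same product. Since $(\gamma M)_n=\gamma M_{n-\deg\gamma^*}$, we have $\NN(\gamma M)=\NN(M)$ for $\gamma\in K^\times$.

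\begin{theo}\label{dominance}
If $M$ is not principal, then $\deg\NN(M)<\deg\NN(\OO)$.
\end{theo}

\begin{proof}
Sum Proposition \ref{degj} over $0\leq n<d$, using $s_d=s_0$, $\ell_0-\ell_d=d$ and $(q^2-1)s_n=q(q+1)(q^{r_n}-1)$. For every $M$ this gives
\begin{equation}\label{degN}
\deg\NN(M)=d+q(q+1)\sum_{n=0}^{d-1}q^{r_n}.
\end{equation}
If $r_n>0$, then $\lambda_n$ lies in $M_{n-1}$ and is a shortest vector there, so $r_{n-1}=r_n-1$. Consequently $r_n\leq r_{n-1}+1$ for all $n$, and $r_m=0$ for some $m$. After dividing $M$ by $\lambda_m$ we may assume that $\lambda_0=1$ and $r_0=0$. Then $r_n\leq n$ for all $n\geq0$.

If $r_{d-1}=d-1$, then $\lambda_{d-1}\in M_0$, so $1$ is a shortest vector of $M_{d-1}$ and $M=\OO$ by Lemma \ref{princ}. Hence $r_{d-1}<d-1$ when $M$ is not principal. For $\OO$ itself, $r_n=n$ for all $0\leq n<d$, and (\ref{degN}) gives the result.
\end{proof}

\section{Generation of the Class Field}\label{gensec}

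Let $\infty_1$ be the place of $K$, of degree one, given by $K\subset k_\infty$, and let $A_{\infty_1}$ be the ring of functions in $K$ with no other pole. Put
\[ R=\OO_0=\OO\cap A_{\infty_1}. \]
By (\ref{basic}), $\OO=R[1/f]$. So $R$ has fraction field $K$ and is an order in $A_{\infty_1}$; it equals $A_{\infty_1}$ when $\OO=\OO_K$. The group $\Cl_R$ of classes of invertible $R$-ideals is a quotient of the id\`ele class group of $K$. Let $H_R\subset\CC$ be its class field and $[\gc]\mapsto\sigma_\gc$ the Artin isomorphism $\Cl_R\to{\rm Gal}(H_R/K)$. The map from id\`eles onto $\Cl_\OO$ factors through $\Cl_R$ by $[\gc]\mapsto[\gc\OO]$. Hence $H_\OO\subset H_R$, and
\begin{equation}\label{galois}
{\rm Gal}(H_R/H_\OO)=\{\sigma_\gc:\ \gc\OO\text{ is principal}\}.
\end{equation}

\begin{lemm}\label{ideals}
The $\OO_n$, $n\geq0$, are invertible fractional $R$-ideals. For every invertible fractional $R$-ideal $\ga$ there is an integer $\nu$ such that $\ga\OO_n=(\ga\OO)_{n+\nu}$ for all $n$.
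\end{lemm}

\begin{proof}
By (\ref{basic}), $\OO_{n+1}=\OO_n+T\OO_n$, so $\OO_n=(R+TR)^n$ for $n\geq0$. The ideal $R+TR$ is invertible because its $d$th power is $\OO_d=f^{-1}R$.

Let $\nu=\nu(\ga)$ be the maximum of $\deg x^*$ on the finitely generated $R$-module $\ga$. This quantity is additive on products of ideals, so $\nu(\ga^{-1})=-\nu$. Therefore $\ga\OO_n\subset(\ga\OO)_{n+\nu}$ and $\ga^{-1}(\ga\OO)_{n+\nu}\subset\OO_n$, which gives the equality.
\end{proof}

A lattice $L=\xi\ga$, with $\xi\in\CC^\times$ and $\ga$ an invertible fractional $R$-ideal, has a rank 1 Drinfeld module $\rho^L$. This is the family of $\F_q$-linear polynomials determined by $e_L(xz)=\rho^L_x(e_L(z))$ for $x\in R$. We use Hayes' reciprocity law in the following form.

\begin{nntheo}[Hayes]
Let $\ga$ and $\gc$ be invertible fractional $R$-ideals. There exist $\xi,\eta\in\CC^\times$ such that $\rho^{\xi\ga}$ has coefficients in $H_R$, and applying $\sigma_\gc$ to these coefficients gives $\rho^{\eta\gc^{-1}\ga}$.
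\end{nntheo}

For orders see \cite[\S\S5 and 8]{Hay0}, in particular Theorems 8.5 and 8.10, or the account in \cite[\S2]{DGord}. For $R=A_{\infty_1}$ see also \cite[Theorem 7.4.8]{Goss}, which is the version used in \cite{DG}.

Write $\rho^L_f(X)=fX+c_1X^q+c_2X^{q^2}+\cdots$. Comparing coefficients in $e_L(fz)=\rho^L_f(e_L(z))$ gives
\[ (f^q-f)\alpha=c_1,\qquad (f^{q^2}-f)\beta=c_1\alpha^q+c_2. \]
By (\ref{gDelta}), $g(L)$ and $\Delta(L)$ are thus given by polynomials in $c_1,c_2$ over $K$ that do not depend on $L$. Also $\Delta(\ga)\neq0$ by Proposition \ref{degj}, since $\ga=(\ga\OO)_\nu$. As $j$ is invariant under scaling, Hayes' theorem yields
\begin{equation}\label{recip}
j(\ga)\in H_R,\qquad \sigma_\gc\big(j(\ga)\big)=j(\gc^{-1}\ga).
\end{equation}

Together with Theorem \ref{values}, the next result is the Theorem of the Introduction.

\begin{theo}\label{main}
$H_\OO=K\big(\NN(\jq(f))\big)$.
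\end{theo}

\begin{proof}
By Lemma \ref{ideals} and (\ref{recip}), the element $\NN(\jq(f))=\NN(\OO)$ lies in $H_R$, and
\[ \sigma_\gc\big(\NN(\OO)\big)=\prod_{n=0}^{d-1}j(\gc^{-1}\OO_n)=\NN(\gc^{-1}\OO). \]
If $\gc\OO$ is principal, this equals $\NN(\OO)$. Otherwise it has smaller degree, by Theorem \ref{dominance}. So the stabilizer of $\NN(\OO)$ in ${\rm Gal}(H_R/K)$ is the group (\ref{galois}), whose fixed field is $H_\OO$.
\end{proof}

\begin{note}\label{ordernote}
By Theorem \ref{main}, $K(\NN(\jq(f)))$ always contains $H_{\OO_K}$. The two fields are equal precisely when the surjection $\Cl_\OO\to\Cl_{\OO_K}$ is injective, in particular when $\OO=\OO_K$. It is not enough that $f$ be fundamental. Take $q=3$, $a=T^3+T^2+2$ and $b=-1$. Then
\[ a^2+4b=T^2D_0,\qquad D_0=(T+1)(T-1)(T^2+2T+2), \]
with $D_0$ squarefree, so $\OO_K=A[\sqrt{D_0}]$ and $\OO=A+T\OO_K$. If $u\in\OO_K^\times$ has positive degree, then $u-u^*$ is a nonzero element of $A\sqrt{D_0}$, so $\deg u\geq2$. Since $\deg f=3$, the unit $f$ is fundamental and $\OO^\times=\OO_K^\times$. The prime $T$ splits in $K$ because $D_0(0)=1$. The standard exact sequence
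\[ \OO_K^\times/\OO^\times\longrightarrow(\OO_K/T\OO_K)^\times/(A/TA)^\times\longrightarrow\Cl_\OO\longrightarrow\Cl_{\OO_K}\longrightarrow1 \]
(see \cite[Chapter I, \S12]{Neu}) now shows that $K(\NN(\jq(f)))$ has degree $2$ over $H_{\OO_K}$.
\end{note}

\end{document}
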